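# Balance and sample complexity in $k$-means clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard, Jaffe and Zhivotovskiy traced the inconsistency of $k$-means clustering under heavy tails to clusters with very few points. We determine how many points per cluster are needed. Consider distributions with finite variance whose optimal clusters have probability at least $\alpha$. The number of samples needed to come within a factor $1+\varepsilon$ of the optimal distortion, with probability $1-\delta$, is of order
$$\frac{\log(k/\delta)}{\alpha\varepsilon^2}.$$
The upper and lower bounds match up to a universal constant, and they are the same on the real line as in an infinite-dimensional Hilbert space. The upper bound follows from a finite-sample inequality that assumes only a finite expectation. We also give an estimator that does not need to know $\alpha$.

## 1 Introduction

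Pollard [19] proved that $k$-means clustering is strongly consistent when the population has finite variance. Blanchard, Jaffe and Zhivotovskiy [6] observed that the population problem makes sense under a finite expectation, and showed that consistency can then fail, because an outlying sample may receive a center of its own. They recovered consistency by requiring every cluster to contain enough points. This leads to a quantitative question. How many points per cluster does $k$-means clustering need, and how does that number depend on $k$, the dimension and the tails?

We show that, with constant probability, of order $\varepsilon^{-2}\log k$ points per cluster are necessary and sufficient for relative error $\varepsilon$. The answer does not depend on the dimension, the distances between clusters, or any moment beyond the second.

Let $X,X_1,\dots,X_n$ be i.i.d. in a nonzero separable real Hilbert space $H$, and let $\mathscr C_k$ be the collection of nonempty subsets of $H$ with at most $k$ points. The *distortion* and the *excess distortion* are
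$$D(\mathcal C)=\mathbb E\,d(X,\mathcal C)^2,\qquad D(\mathcal A\,|\,\mathcal C)=\mathbb E\big[d(X,\mathcal A)^2-d(X,\mathcal C)^2\big],$$
where $d(x,\mathcal C)=\min_{c\in\mathcal C}\|x-c\|$. The excess distortion is finite as soon as $\mathbb E\|X\|<\infty$. Following [6], we call $\mathcal C\in\mathscr C_k$ *optimal* if $D(\mathcal A\,|\,\mathcal C)\ge0$ for all $\mathcal A\in\mathscr C_k$. We write $D^*=\inf_{\mathscr C_k}D$.

### 1.1 Problem statement

A set of centers is *$\alpha$-balanced* if each of its Voronoi regions has probability at least $\alpha$. Let $\mathcal P(k,\alpha)$ be the class of distributions on $H$ that have finite variance and an $\alpha$-balanced optimal set of centers.

The *sample complexity* $n^*(k,\alpha,\varepsilon,\delta)$ is the least $n$ for which some estimator $\hat{\mathcal C}\in\mathscr C_k$ satisfies
$$\mathbb P\big(D(\hat{\mathcal C})\le(1+\varepsilon)D^*\big)\ge1-\delta\qquad\text{for every distribution in }\mathcal P(k,\alpha).$$
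The error is measured against the within-cluster variance $D^*$. For well-clustered data, this can be arbitrarily smaller than the total variance $V=\mathbb E\|X-\mathbb EX\|^2$.

### 1.2 Main results

**Theorem 1.1.** *There is a universal constant $K$ such that, for every $H$ and all $k\ge2$, $0<\alpha\le1/(k+1)$, $0<\varepsilon\le1/4$ and $0<\delta\le1/8$,*
$$\frac1{32}\,\frac{\log(k/\delta)}{\alpha\varepsilon^2}\le n^*(k,\alpha,\varepsilon,\delta)\le K\,\frac{\log(k/\delta)}{\alpha\varepsilon^2}.$$

The lower bound uses $k+1$ equally spaced points on a line (Proposition 3.2). Thus, up to a constant, no distribution in $\mathcal P(k,\alpha)$ needs more samples than this finite family does.

The upper bound comes from a more general result (Theorem 4.1). If $\mathbb E\|X\|<\infty$, if $\mathcal C$ is any $\alpha$-balanced set, and if $\alpha n\ge K\log(2k/\delta)$, then our estimator satisfies
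$$D(\hat{\mathcal C}\,|\,\mathcal C)\le K\,\sigma_{1/\alpha}(\mathcal C)\,\sigma_n(\mathcal C)\sqrt{\frac{\log(2k/\delta)}{\alpha n}}\tag{1.1}$$
with probability at least $1-\delta$. Here $\sigma_m(\mathcal C)^2\le D(\mathcal C)$ is a truncated distortion, which is always finite.

The right side of (1.1) tends to zero under a finite expectation alone. In finite dimensions, whenever $k\ge2$ and optimal centers exist, it is $O(\sqrt{\log n/n})$ even if the variance is infinite (Corollary 4.5).

Under finite variance we prove two further results. The balanced estimator of [6] attains the optimal rate with constant probability (Proposition 4.6). Knowledge of $\alpha$ can be dropped by adding $\log\log n$ to $\log(k/\delta)$ (Theorem 5.1).

| Source | Assumptions | Excess distortion, at constant confidence |
|---|---|---|
| [8] | support in a ball of radius $T$ | $T^2\sqrt{k\log k/n}$ |
| [14] | finite variance, balance | $V(\log n)^2\sqrt{k/(\alpha n)}$ |
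| [6] | finite expectation, balance, density, finite dimension | $o(1)$ |
| Theorem 1.1 | finite variance, balance | $D^*\sqrt{\log k/(\alpha n)}$, optimal |
| Theorem 4.1 | finite expectation, balance | $\sigma_{1/\alpha}\sigma_n\sqrt{\log k/(\alpha n)}$ |

*Table 1. Bounds up to universal constants, for $k\ge2$.*

Our results are statistical. Like exact $k$-means clustering, the estimators come with no guarantee of efficient computation.

### 1.3 Related literature

The closest earlier work is that of Klochkov, Kroshnin and Zhivotovskiy [14]. They combined a balance constraint with the median of means, and identified $(\alpha n)^{-1/2}$ as the correct rate under two moments when $k$ and the dimension are fixed. Theorem 1.1 replaces $V$ by $D^*$ in their dimension-free bound, and $k(\log n)^4$ by $\log k$. For clusters of comparable size, their bound needs at least $k^2(V/D^*)^2\varepsilon^{-2}$ samples to guarantee relative error $\varepsilon$, while ours needs $\varepsilon^{-2}k\log k$.

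Bounds under higher moments appear in [3, 22], and bounds for bounded data in [1, 4, 5, 8, 10]. For the $k$-median objective, Huang, Jiang and Lou [12] obtained relative error under a balance assumption, with a sample size polynomial in the parameters. Coresets [9] also give relative error, but their construction reads the whole data set.

Our main tool is a bound on the Gaussian width of a neighborhood of a set of centers (Theorem 2.5). For data in a ball, it recovers the bound of Cohen-Addad, Lattanzi and Schwiegelshohn [8]. Its proof uses Gaussian perturbation of the centers, as in Appert and Catoni [1], and chaining with mutual information [2, 17, 23]. Two telescoping sums prevent logarithmic losses. One comes from Richardson extrapolation, and the other plays the role that convexity plays in Talagrand's treatment of ellipsoids [21]. The median-of-means arguments follow [15, 18], and the selection rule in Section 5 is in the spirit of Lepski [16].

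## 2 Preliminaries

**Notation.** The letters $K$ and $c$ denote positive universal constants that may change between occurrences. We use Chernoff's, Hoeffding's and McDiarmid's inequalities, symmetrization, contraction and the Gaussian Poincaré inequality in their standard forms [7]. Mutual information is denoted by $I$, and its basic properties can be found in [20].

### 2.1 Balance and constraints

A *Voronoi partition* of $\mathcal C$ is a Borel partition of $H$ that assigns each point to a nearest center, with ties broken in any way.

**Definition 2.1.** A set $\mathcal C\in\mathscr C_k$ is *$\alpha$-balanced* if it has a Voronoi partition whose regions all have probability at least $\alpha$. We write $\mathscr B$ for the random collection of sets $\mathcal A\in\mathscr C_k$ for which the samples can be assigned to nearest centers so that each center receives at least $\alpha n/2$ of them.

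Let $B\le n$ be odd, and choose $B$ disjoint blocks of $m=\lfloor n/B\rfloor$ samples. Write $P_b$ for the average over block $b$, and put
$$M(\mathcal A,\mathcal A')=\operatorname*{median}_{b\le B}\,P_b\big[d(\cdot,\mathcal A)^2-d(\cdot,\mathcal A')^2\big].$$

**Definition 2.2.** The estimator $\hat{\mathcal C}_{\alpha,B}$ is any minimizer of $\mathcal A\mapsto\sup_{\mathcal A'\in\mathscr B}M(\mathcal A,\mathcal A')$ over $\mathscr B$.

A minimizer exists. Only distances to the samples matter, so we may work in a subspace of dimension at most $n+1$. There $\mathscr B$ is closed and the objective is lower semicontinuous. Its sublevel sets are bounded, because each center is nearest to some sample.

### 2.2 Truncated distortion

The following is a normalization of Klass's $K$-function [13].

**Definition 2.3.** Suppose $\mathbb E\|X\|<\infty$, and let $r=d(X,\mathcal C)$. For $m\ge1$, set
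$$\sigma_m(\mathcal C)=\inf\big\{\sigma>0:\ \mathbb E\min(r^2,\sigma\sqrt m\,r)\le\sigma^2\big\}.$$

The defining inequality holds for every positive $\sigma\ge\sigma_m(\mathcal C)$. The quantity $\sigma_m(\mathcal C)$ is nondecreasing in $m$, and $\sigma_m(\mathcal C)^2\le D(\mathcal C)$. Dominated convergence gives $\sigma_m(\mathcal C)=o(\sqrt m)$. If $\mathbb P(\|X\|>t)=O(t^{-2})$, then $\mathbb E\min(r^2,Tr)=O(\log T)$, so $\sigma_m(\mathcal C)^2=O(\log m)$.

### 2.3 Comparing two sets of centers

Fix a reference set $\mathcal C=\{c_i\}\in\mathscr C_k$ with a Voronoi partition $\{\mathcal V_i\}$, and write $r(x)=d(x,\mathcal C)$. For $\mathcal A\in\mathscr C_k$, let $\rho_i=d(c_i,\mathcal A)$, and let $\rho(x)=\rho_i$ for $x\in\mathcal V_i$. Define
$$R(\mathcal A)^2=\sum_i\rho_i^2+\sum_{a\in\mathcal A}d(a,\mathcal C)^2,\qquad F_{\mathcal A}(x)=d(x,\mathcal A)^2-r(x)^2.$$

**Lemma 2.4.** *With $R=R(\mathcal A)$, the following hold at every $x\in H$:*

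(a) $|F_{\mathcal A}|\le R(2r+\rho)$;

(b) $\tfrac12\rho^2-2\min(r^2,Rr)\le F_{\mathcal A}\le2\rho^2+2\min(r^2,Rr)$;

(c) *if $a\in\mathcal A$ is nearest to $x$, then $d(a,\mathcal C)\le2r+\rho$.*

*Proof.* The triangle inequality gives $|d(x,\mathcal A)-r|\le R$ and $|d(x,\mathcal A)-\rho|\le r$. These imply (a) and (c).

They also give $F_{\mathcal A}\le\rho^2+2r\rho$. Since $\rho\le R$, this yields the upper bound in (b). For the lower bound, use $d(x,\mathcal A)^2\ge\rho^2/2-r^2$ when $r\le R$, and $d(x,\mathcal A)\ge r-R$ when $r>R$. ∎

The next result is the core of the paper. We prove it in Appendix A.

**Theorem 2.5.** *Let $x_1,\dots,x_n\in H$, and let $g_1,\dots,g_n$ be independent standard Gaussian variables. Suppose that every $\mathcal A$ in a nonempty collection $\mathscr T\subseteq\mathscr C_k$ satisfies*
$$R(\mathcal A)\le R,\qquad\sum_{t=1}^n\big(d(x_t,\mathcal C)^2+d(x_t,\mathcal A)^2\big)\le S^2.$$
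*Then*
$$\mathbb E\sup_{\mathcal A\in\mathscr T}\sum_{t=1}^ng_t\,d(x_t,\mathcal A)^2\le KRS\sqrt{\log(2k)}.$$

The bound involves neither the diameter of $\mathcal C$ nor a power of $k$. Balance enters through $R$: two $\alpha$-balanced sets with distortion of order $D^*$ have $R^2=O(D^*/\alpha)$, and typically $S^2=O(nD^*)$.

## 3 Lower bounds

In this section we give two negative results. The first shows that unconstrained $k$-means clustering has no uniform guarantee over $\mathcal P(k,\alpha)$. The mechanism is the one identified in [6].

**Example 3.1.** Let $k=2$. Let $X$ equal $\sqrt n/2$ with probability $1/n$, and otherwise be uniform on $\{-1,1\}$. For large $n$, the optimal clusters are $\{-1\}$ and $\{1,\sqrt n/2\}$. They are $1/3$-balanced, and $D^*\to1/4$.

With probability tending to $\mathbb P(\mathrm{Poisson}(1)\ge5)>0$, the point $\sqrt n/2$ occurs at least five times in the sample. Empirical $k$-means clustering then gives it a center of its own, and has population distortion $1+o(1)$.

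The second result is the lower bound in Theorem 1.1.

**Proposition 3.2.** *Under the assumptions of Theorem 1.1, we have $n^*\ge\log(k/\delta)/(32\alpha\varepsilon^2)$.*

*Proof.* Place atoms at $0,1,\dots,k$ on a line in $H$, and let $\theta=2\varepsilon\le1/2$. For each even $j$, define a distribution $Q_j$ as follows. The atom $j$ has mass $\alpha(1-\theta)$, the other even atoms have mass $\alpha$, and the odd atoms share the rest equally. The mass $\mu$ of an odd atom does not depend on $j$, and $\mu\ge\alpha$.

For any set of at most $k$ centers, two atoms share a nearest center. If these atoms have masses $p,q$ and are at distance $u$, they contribute at least $u^2pq/(p+q)$ to the distortion. Hence, under $Q_j$, it is optimal to merge $j$ with a neighbor and give every other atom its own center. This shows that $Q_j\in\mathcal P(k,\alpha)$, with
$$D^*=\frac{\mu\alpha(1-\theta)}{\mu+\alpha(1-\theta)}.$$

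Merging two neighbors other than $j$ costs at least
$$\frac{\mu\alpha}{\mu+\alpha}=\Big(1+\frac{\theta\mu}{(1-\theta)(\mu+\alpha)}\Big)D^*>(1+\varepsilon)D^*.$$
Merging two atoms that are not neighbors costs at least $2\alpha(1-\theta)\ge2D^*$. Therefore a set of centers is $(1+\varepsilon)$-optimal for at most one $Q_j$.

Suppose that an estimator succeeds with probability at least $1-\delta$ under every $Q_j$. Let $E_j$ be the event that its output is $(1+\varepsilon)$-optimal for $Q_j$. These events are disjoint, so some $j\ne0$ satisfies $Q_0^n(E_j)\le1/x$, where
$$x=\lfloor k/2\rfloor/\delta\ge\max\big(8,\sqrt{k/\delta}\big).$$
Since $Q_j^n(E_j)\ge7/8$, the data processing inequality gives
$$nD_{\rm KL}(Q_j\|Q_0)\ge\tfrac78\log x-\log2\ge\tfrac12\log x\ge\tfrac14\log(k/\delta).$$
Finally, $D_{\rm KL}(Q_j\|Q_0)=\alpha\theta\log\frac1{1-\theta}\le8\alpha\varepsilon^2$. ∎

## 4 Upper bounds

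In this section we prove (1.1) and draw its consequences.

**Theorem 4.1.** *There are universal constants $K_0,K$ with the following property. Suppose that $\mathbb E\|X\|<\infty$ and that $\mathcal C\in\mathscr C_k$ is $\alpha$-balanced. Let $0<\delta<1$, let $B\ge K_0\log(2k/\delta)$ be odd, and suppose $\alpha n\ge K_0B$. Then, with probability at least $1-\delta$,*
$$D(\hat{\mathcal C}_{\alpha,B}\,|\,\mathcal C)\le K\,\sigma_{1/\alpha}(\mathcal C)\,\sigma_n(\mathcal C)\sqrt{\frac B{\alpha n}}.$$

Taking $\mathcal C$ optimal and $B$ as small as allowed gives the upper bound in Theorem 1.1, since $\sigma_{1/\alpha}\sigma_n\le D^*$.

We use the notation of Section 2.3, with a Voronoi partition satisfying $p_i=\mathbb P(X\in\mathcal V_i)\ge\alpha$. Let $n_i$ be the number of samples in $\mathcal V_i$. Put $\sigma=\sigma_{1/\alpha}(\mathcal C)$ and $\sigma'=\sigma_n(\mathcal C)$. If these vanish, then $r(X)=0$ almost surely, and we instead take $\sigma=\sigma'>0$ and let it tend to zero at the end.

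Define $\Delta(\mathcal A)=\sum_ip_i\rho_i^2$. With $\Lambda=3200$, let
$$\mathscr N=\big\{\mathcal A\in\mathscr C_k:\ \Delta(\mathcal A)\le\Lambda^2\sigma^2,\ \ \alpha R(\mathcal A)^2\le25\Lambda^2\sigma^2\big\}.$$
We first control the empirical process on this neighborhood of $\mathcal C$.

**Lemma 4.2.** *Suppose $\alpha n\ge1+\log k$, and let $\omega_t$ be independent random signs. For $1\le m\le n$,*
$$\sup_{\mathcal A\in\mathscr N}\mathbb E\Big|\frac1m\sum_{t\le m}F_{\mathcal A}(X_t)-D(\mathcal A\,|\,\mathcal C)\Big|\le\frac{K\sigma\sigma'}{\sqrt{\alpha m}},\tag{4.1}$$
$$\mathbb E\sup_{\mathcal A\in\mathscr N}\sum_{t\le m}\omega_tF_{\mathcal A}(X_t)\le K\sigma\sigma'\sqrt{\frac{n\log(2k)}\alpha}.\tag{4.2}$$

*Proof.* Let $G=\{r\le\sigma'\sqrt n\}$. By Definition 2.3,
$$\mathbb E\,r^2\mathbf 1_G\le\sigma'^2,\qquad\mathbb E\,r\mathbf 1_{G^c}\le\sigma'/\sqrt n.$$
For $\mathcal A\in\mathscr N$ we have $\rho\le R(\mathcal A)\le K\sigma/\sqrt\alpha$, which is at most $Kr$ on $G^c$. Lemma 2.4(a) therefore gives
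$$\mathbb E\sup_{\mathscr N}|F_{\mathcal A}|\mathbf 1_{G^c}\le\frac{K\sigma\sigma'}{\sqrt{\alpha n}},\qquad\sup_{\mathscr N}\mathbb E\,F_{\mathcal A}^2\mathbf 1_G\le\frac{K\sigma^2\sigma'^2}\alpha.$$
This proves (4.1), and it bounds the contribution of $G^c$ to (4.2).

For the remaining contribution, replace the signs by Gaussian variables, which costs a factor $\sqrt{\pi/2}$. Condition on the sample and apply Theorem 2.5 to the points in $G$. Since $d(x,\mathcal A)\le r+\rho$, we may take
$$R=\frac{5\Lambda\sigma}{\sqrt\alpha},\qquad S^2=3\sum_{t\le n}r(X_t)^2\mathbf 1_G(X_t)+2\Lambda^2\sigma^2\max_i\frac{n_i}{p_i}.$$
From $\mathbb Ee^{\alpha n_i/p_i}\le e^{2\alpha n}$ we get $\mathbb E\max_in_i/p_i\le2n+\alpha^{-1}\log k\le3n$. Thus $\mathbb ES^2\le Kn\sigma'^2$, and (4.2) follows. ∎

The next lemma shows that the balance constraint controls $R(\mathcal A)$, and that the blocks detect sets far from $\mathcal C$.

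**Lemma 4.3.** *Let $\eta=K_1\sigma\sigma'\sqrt{B/(\alpha n)}$ for a sufficiently large universal constant $K_1$. Under the assumptions of Theorem 4.1, the following hold together with probability at least $1-\delta$.*

(a) *We have $\mathcal C\in\mathscr B$, and every $\mathcal A\in\mathscr B$ satisfies $\alpha R(\mathcal A)^2\le17\Delta(\mathcal A)+1024\sigma^2$.*

(b) *Every $\mathcal A\in\mathscr B\setminus\mathscr N$ satisfies $D(\mathcal A\,|\,\mathcal C)\le3\Delta(\mathcal A)$, and $P_bF_{\mathcal A}\ge\Delta(\mathcal A)/16$ for at least $0.8B$ blocks.*

(c) *Every $\mathcal A\in\mathscr N$ satisfies $|P_bF_{\mathcal A}-D(\mathcal A\,|\,\mathcal C)|\le\eta$ for at least $0.9B$ blocks.*

*Proof.* Put $W=\min(r^2,\sigma r/\sqrt\alpha)$, so that $\mathbb EW\le\sigma^2$.

(a) Let $T=16\sigma/\sqrt\alpha$. Then $\mathbb P(r>T)\le\alpha/16$ and $\mathbb E\,r^2\mathbf 1\{r\le T\}\le16\sigma^2$. By Chernoff's inequality, outside an event of probability $Kke^{-c\alpha n}$,
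$$\tfrac34np_i\le n_i\le2np_i\ \text{ for all }i,\qquad\#\{t:r(X_t)>T\}\le\frac{\alpha n}8,\qquad\sum_{t:\,r(X_t)\le T}r(X_t)^2\le32n\sigma^2.$$
In particular, $\mathcal C\in\mathscr B$.

If $\mathcal A\in\mathscr B$, each of its centers is assigned at least $\alpha n/4$ samples with $r\le T$. Lemma 2.4(c) gives
$$\frac{\alpha n}4\sum_{a\in\mathcal A}d(a,\mathcal C)^2\le\sum_{t:\,r(X_t)\le T}\big(8r(X_t)^2+2\rho(X_t)^2\big)\le256n\sigma^2+4n\Delta(\mathcal A).$$
Together with $\alpha\sum_i\rho_i^2\le\Delta(\mathcal A)$, this proves (a).

(b) A block has $P_bW\le20\sigma^2$ with probability at least $0.95$. If $K_0$ is large, then for each $i$ it has $P_b\mathbf 1_{\mathcal V_i}\ge p_i/2$ with probability at least $0.99$. By Hoeffding's inequality, outside an event of probability $(k+1)e^{-cB}$, the first property holds for at least $0.9B$ blocks, and for each $i$ the second holds for at least $0.95B$ blocks.

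Let $\mathcal A\in\mathscr B\setminus\mathscr N$, and write $\Delta=\Delta(\mathcal A)$ and $R=R(\mathcal A)$. By (a), we have $\Delta>\Lambda^2\sigma^2$ and $R\le5\sqrt{\Delta/\alpha}$. Hence
$$\min(r^2,Rr)\le5\sqrt\Delta\,W/\sigma,$$
and Lemma 2.4(b) gives $D(\mathcal A\,|\,\mathcal C)\le2\Delta+10\sigma\sqrt\Delta\le3\Delta$.

For each block, sum $p_i\rho_i^2$ over the indices $i$ for which the second property fails. The average of these sums over the blocks is at most $\Delta/20$. So for at least $0.9B$ blocks the sum is at most $\Delta/2$, and then $P_b\rho^2\ge\Delta/4$. By Lemma 2.4(b), at least $0.8B$ blocks satisfy
$$P_bF_{\mathcal A}\ge\Delta/8-200\sigma\sqrt\Delta\ge\Delta/16.$$

(c) Let $\varphi(z)=\min(1,|z|/\eta)$ and
$$Z=\sup_{\mathcal A\in\mathscr N}\frac1B\sum_b\varphi\big(P_bF_{\mathcal A}-D(\mathcal A\,|\,\mathcal C)\big).$$
It suffices to show $Z\le0.1$. By (4.1), each summand has expectation at most $K/K_1$. Apply symmetrization and contraction over the blocks, and then symmetrization over the samples. Using (4.2) and $mB\ge n/2$, we obtain
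$$\mathbb EZ\le\frac K{K_1}+\frac4{mB\eta}\,\mathbb E\sup_{\mathcal A\in\mathscr N}\sum_{t\le mB}\omega_tF_{\mathcal A}(X_t)\le\frac K{K_1}.$$
Choose $K_1$ so that $\mathbb EZ\le0.05$. Changing one block changes $Z$ by at most $1/B$, so McDiarmid's inequality gives $\mathbb P(Z>0.1)\le e^{-cB}$.

For large $K_0$, the failure probabilities add up to at most $\delta$. ∎

*Proof of Theorem 4.1.* Work on the event of Lemma 4.3. The collection $\mathscr B\cap\mathscr N$ contains $\mathcal C$, and $D(\cdot\,|\,\mathcal C)$ is bounded on it. Choose $\mathcal A^\circ$ in this collection whose excess distortion is nonpositive and within $\eta$ of the infimum over the collection.

For $\mathcal A\in\mathscr B\cap\mathscr N$, part (c) gives $M(\mathcal A^\circ,\mathcal A)\le3\eta$. For $\mathcal A\in\mathscr B\setminus\mathscr N$, parts (b) and (c) give $M(\mathcal A^\circ,\mathcal A)\le\eta$. By Definition 2.2, the estimator $\hat{\mathcal C}=\hat{\mathcal C}_{\alpha,B}$ therefore satisfies $M(\hat{\mathcal C},\mathcal C)\le3\eta$.

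If $\hat{\mathcal C}\in\mathscr N$, then (c) gives $D(\hat{\mathcal C}\,|\,\mathcal C)\le4\eta$. Otherwise (b) gives $\Delta(\hat{\mathcal C})\le48\eta$, and hence $D(\hat{\mathcal C}\,|\,\mathcal C)\le144\eta$. ∎

**Remark 4.4.** Theorem 4.1 remains true if an adversary replaces up to $B/10$ samples. The counts in the proof of (a) leave room for $\alpha n/8$ replacements, and every comparison of medians above holds on at least $0.7B$ of the original blocks.

We now return to the setting of [6]. The next result adds a rate to their Theorem 4.6 and needs no density.

**Corollary 4.5.** *Let $H$ be finite-dimensional, $k\ge2$ and $\mathbb E\|X\|<\infty$. Suppose that $\mathcal C$ is optimal and $\alpha$-balanced, and take $B$ as small as Theorem 4.1 allows. For fixed $\delta$, the bound in that theorem is $O(\sqrt{\log n/n})$. For $\delta=n^{-2}$, almost surely,*
$$D(\hat{\mathcal C}_{\alpha,B}\,|\,\mathcal C)=O\big(\log n/\sqrt n\big),$$
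*and the Hausdorff distance from $\hat{\mathcal C}_{\alpha,B}$ to the collection of optimal sets tends to zero.*

*Proof.* By [6, Lemma B.2], a finite optimal excess distortion for $k\ge2$ implies $\mathbb P(\|X\|>t)=O(t^{-2})$. Thus $\sigma_n^2=O(\log n)$, and both rates follow, using the Borel–Cantelli lemma for the second.

Since $\eta\to0$, the proof of Theorem 4.1 shows that eventually $\hat{\mathcal C}_{\alpha,B}\in\mathscr N$. The estimated centers are therefore bounded. By continuity of $D(\cdot\,|\,\mathcal C)$, every Hausdorff limit point is optimal. ∎

The median of means is needed only for high confidence. At constant confidence, size-constrained least squares is already optimal.

**Proposition 4.6.** *Suppose that $\mathbb E\|X\|^2<\infty$, that $\mathcal C$ is $\alpha$-balanced, and that $\alpha n\ge K\log(2k)$. Among the partitions of the sample into at most $k$ groups of size at least $\alpha n/2$, choose one minimizing the within-group sum of squares. With probability at least $0.9$, its set $\bar{\mathcal C}$ of group means satisfies*
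$$D(\bar{\mathcal C})\le\Big(1+K\sqrt{\frac{\log(2k)}{\alpha n}}\Big)D(\mathcal C).$$
*The same holds if only Voronoi partitions are allowed, as in [6].*

*Proof.* Lemma 4.2 holds with any $\sigma=\sigma'>0$ such that $\sigma^2\ge D(\mathcal C)$. With probability at least $0.95$, we have $\sum_tr(X_t)^2\le40n\sigma^2$ and $n_i\ge3np_i/4$ for all $i$.

On this event, the partition induced by $\mathcal C$ is feasible. Writing $a_t$ for the mean of the group containing $X_t$, we get $\sum_t\|X_t-a_t\|^2\le\sum_tr(X_t)^2$. Both $\rho(X_t)$ and $d(a_t,\mathcal C)$ are at most $r(X_t)+\|X_t-a_t\|$. Consequently,
$$\tfrac34\Delta(\bar{\mathcal C})\le160\sigma^2,\qquad\frac\alpha2\sum_{a\in\bar{\mathcal C}}d(a,\mathcal C)^2\le160\sigma^2.$$
Thus $\bar{\mathcal C}\in\mathscr N$. Since also $\sum_tF_{\bar{\mathcal C}}(X_t)\le0$,
$$D(\bar{\mathcal C}\,|\,\mathcal C)\le\sup_{\mathcal A\in\mathscr N}\Big(D(\mathcal A\,|\,\mathcal C)-\frac1n\sum_tF_{\mathcal A}(X_t)\Big).$$
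The right side is nonnegative. Symmetrization, (4.2) and Markov's inequality complete the proof. ∎

## 5 Unknown balance

In this section we remove the need to know $\alpha$, which both [6, Theorem 4.6] and [14, Theorem 3.1] require. For convenience, the sample has size $2n$.

**Theorem 5.1.** *Let $\ell=\log(2k/\delta)+\log\log(3n)$. There is an estimator $\tilde{\mathcal C}$, depending only on the sample, $k$ and $\delta$, with the following property. Suppose that $\mathbb E\|X\|^2<\infty$ and that $\mathcal C$ is $\alpha$-balanced for some $\alpha\ge K\ell/n$. Then, with probability at least $1-\delta$,*
$$D(\tilde{\mathcal C})\le\Big(1+K\sqrt{\frac\ell{\alpha n}}\Big)D(\mathcal C).$$

*Proof.* Let $B$ be an odd integer of order $\ell$, with a sufficiently large constant. From the first half of the sample, compute the candidates $\mathcal A_j=\hat{\mathcal C}_{2^{-j},B}$ for $0\le j\le\log_2n$. In the second half, form $B$ blocks of size $m=\lfloor n/B\rfloor$.

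For a nonnegative function $Y$, let $\hat\mu(Y)$ be the $\lceil B/26\rceil$-th smallest of the numbers $\frac m{m+1}P_bY$. Feige's inequality [11] implies that a sum of $m$ i.i.d. nonnegative variables with mean $\mu$ is at most $(m+1)\mu$ with probability at least $1/13$. Combining this with Chebyshev's and Hoeffding's inequalities gives
$$\mathbb EY-9\|Y\|_{L^2}/\sqrt m\le\hat\mu(Y)\le\mathbb EY\tag{5.1}$$
with probability at least $1-2e^{-cB}$. The upper bound holds even if $\|Y\|_{L^2}=\infty$.

Let $Y_{ij}=\big(d(\cdot,\mathcal A_i)^2-d(\cdot,\mathcal A_j)^2\big)_+$, and say that $i$ *beats* $j$ if $\hat\mu(Y_{ij})\le\hat\mu(Y_{ji})$. Go through the indices in increasing order, retaining an index if it beats all indices retained so far. Let $\tilde{\mathcal C}$ be the last candidate retained.

Choose $j^*$ with $\alpha/2<2^{-j^*}\le\alpha$. With probability at least $1-\delta$, the event of Lemma 4.3 holds for the parameter $2^{-j^*}$, and (5.1) holds for all $Y_{ij}$. Here expectations are conditional on the first half.

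We always have $\Delta(\mathcal A)\le2D(\mathcal A)+2D(\mathcal C)$. For $j\le j^*$, Lemma 4.3(a) applies to $\mathcal A_j$. Hence, for any $i$ and any $x$,
$$d(x,\mathcal A_i)-d(x,\mathcal A_j)\le\sqrt{\Delta(\mathcal A_i)/\alpha}+R(\mathcal A_j)\le K\sqrt{\Gamma/\alpha},$$
where $\Gamma=D(\mathcal A_i)+D(\mathcal A_j)+D(\mathcal C)$. It follows that $\|Y_{ij}\|_{L^2}\le K\Gamma/\sqrt\alpha$.

If $i$ beats $j\le j^*$, then (5.1) gives $D(\mathcal A_i)-D(\mathcal A_j)\le\varepsilon\Gamma$, where $\varepsilon=K\sqrt{B/(\alpha n)}\le1/2$. Writing $D^+(\mathcal A)=\max(D(\mathcal A),D(\mathcal C))$, we obtain
$$D^+(\mathcal A_i)\le(1+6\varepsilon)D^+(\mathcal A_j).$$

Some retained index $j\le j^*$ equals or beats $j^*$, and the last retained index equals or beats $j$. Therefore $D^+(\tilde{\mathcal C})\le(1+6\varepsilon)^2D^+(\mathcal A_{j^*})$. Theorem 4.1 bounds the last factor. ∎

## Appendix A Proof of Theorem 2.5

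We first prove three lemmas. The first reduces a Gaussian width to the problem of estimating the maximizer from noisy observations. The other two show that the information and the bias of such estimates are summable over noise levels.

### A.1 Three lemmas

**Lemma A.1.** *Let $g$ be a standard Gaussian vector in $\mathbb R^n$, let $U$ be a random variable with finitely many values on the same probability space, and let $F\in\mathbb R^n$ be a function of $U$. For $l\ge0$, let $\hat F_l,\hat F_l'$ be conditionally i.i.d. given $U$, and let $s_l=4^ls_0>0$. Then, for any fixed $F_*\in\mathbb R^n$,*
$$\mathbb E\langle g,F\rangle\le Ks_0\mathbb E\|F-F_*\|^2+K\sum_{l\ge0}\Big(\frac{I(\hat F_l;\hat F_l')}{s_l}+s_l\mathbb E\|F-\hat F_l\|^2\Big).$$

*Proof.* Assume that the sum is finite. Fix $l$, and let $\nu$ be the law of $\hat F_l$. Given $U$, draw $Z_l$ from the law proportional to $e^{-s_l^2\|F-z\|^2}\nu(dz)$. This law minimizes
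$$D_{\rm KL}(\pi\|\nu)+s_l^2\int\|F-z\|^2\,\pi(dz)$$
over all probability measures $\pi$.

Compare it with the conditional law of $\hat F_l'$ given $\hat F_l$. Use $\|F-z\|^2\le2\|F-\hat F_l\|^2+2\|\hat F_l-z\|^2$ and take expectations. This gives
$$b_l:=\frac{I(U;Z_l)}{s_l}+s_l\mathbb E\|F-Z_l\|^2\le\frac{I(\hat F_l;\hat F_l')}{s_l}+10s_l\mathbb E\|F-\hat F_l\|^2.$$

Take the $Z_l$ to be conditionally independent of one another and of $g$, given $U$. Put $Z_{-1}=F_*$ and $b_{-1}=\frac14s_0\mathbb E\|F-F_*\|^2$.

A law with mean $v$ has relative entropy at least $\|v\|^2/2$ with respect to the standard Gaussian law. Therefore
$$\mathbb E\big\|\mathbb E[g\mid Z_l,Z_{l-1}]\big\|^2\le2I(g;Z_l,Z_{l-1})\le2I(U;Z_l)+2I(U;Z_{l-1}).$$
Young's inequality now gives $\mathbb E\langle g,Z_l-Z_{l-1}\rangle\le b_l+4b_{l-1}$. Sum over $l$, and use that $Z_l\to F$ in $L^2$. ∎

Lemma A.1 charges only for the information shared by two independent observations. Unlike $I(U;\hat F_l)$, this quantity telescopes.

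**Lemma A.2.** *Let $\theta$ be a random vector with finitely many values. Let $\xi,\xi'$ be standard Gaussian vectors, independent of each other and of $\theta$. If $\tau_l=2^{-l}\tau_0>0$, then*
$$\sum_{l\ge0}\tau_l^2\,I(\theta+\tau_l\xi;\,\theta+\tau_l\xi')\le\mathbb E\|\theta\|^2.$$

*Proof.* Let $J(v)=I(\theta;\theta+\sqrt v\,\xi)$, so that $J(v)\le\mathbb E\|\theta\|^2/(2v)$. The average of two observations with noise variance $v$ is sufficient for $\theta$, and has noise variance $v/2$. By the chain rule,
$$0\le v\,I(\theta+\sqrt v\,\xi;\,\theta+\sqrt v\,\xi')=2\Big(vJ(v)-\frac v2J\Big(\frac v2\Big)\Big).$$
The sum of these terms over $v=2^{-j}\tau_0^2$, $j\ge0$, is at most $2\tau_0^2J(\tau_0^2)$. ∎

**Lemma A.3.** *Let $Z_1,\dots,Z_N$ be centered jointly Gaussian variables with variances at most $L^2$. For real numbers $b_j$, let $\phi(\tau)=\mathbb E\min_j(b_j+\tau Z_j)$. If $\tau_l=2^{-l}\tau_0>0$, then*
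$$\sum_{l\ge0}\tau_l^{-2}\big(2\phi(\tau_l)-\phi(2\tau_l)-\phi(0)\big)^2\le8L^2\log N.$$

*Proof.* The function $\phi$ is concave, so $q(\tau)=(\phi(0)-\phi(\tau))/\tau$ is nondecreasing. Also, $0\le q\le\mathbb E\max_j(-Z_j)\le L\sqrt{2\log N}$.

The $l$-th term of the sum is the square of $2q(2\tau_l)-2q(\tau_l)$. These differences are nonnegative and add up to at most $2L\sqrt{2\log N}$. ∎

### A.2 Encoding a set of centers

By separability, we may assume that $\mathscr T$ is finite. We may also assume $R,S>0$. Write $r_t=r(x_t)$, and let $i(t)$ be the index of the Voronoi region of $\mathcal C$ containing $x_t$.

The centers of $\mathcal A$ need not correspond one-to-one to nearby centers of $\mathcal C$. We deal with this by giving each $c_i$ a list of $k$ *slots*.

Fix $\mathcal A=\{a_j\}\in\mathscr T$. For each $j$, choose a nearest $c_i$ to $a_j$, and call the slot $(i,j)$ *occupied*. On an occupied slot, put
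$$u_{ij}=a_j-c_i,\qquad v_{ij}=\|u_{ij}\|,\qquad w_{ij}=\rho_i.$$
On the other slots, set all three to zero. Let $\theta=(\rho,u,v,w)$. Since $w_{ij}\le v_{ij}$, we have $\|\theta\|^2\le3R^2$.

Round each nonzero $\rho_i$ up to the nearest number $\bar\rho_i$ of the form $2^{-j}R$ with $j\ge0$, and put $\bar\rho_i=0$ if $\rho_i=0$. Set $L_t=2\max(r_t,\bar\rho_{i(t)})$. The triangle inequality gives
$$d(x_t,\mathcal A)\le r_t+\rho_{i(t)}\le L_t,\qquad\sum_tL_t^2\le KS^2.\tag{A.1}$$

Let $\psi_L(v)=v^2$ for $|v|\le4L$, and $\psi_L(v)=8L|v|-16L^2$ otherwise. Holding $L_t$ fixed, define a function of $(\rho,u,v,w)$ by
$$f_t=\min_{(i,j):\,\|x_t-c_i\|\le3L_t}\Big\{\|x_t-c_i\|^2-2\langle x_t-c_i,u_{ij}\rangle+\psi_{L_t}(v_{ij})+2L_t(\rho_i-w_{ij})\Big\}.$$
This function depends on $\mathcal A$ only through $L_t$. We claim that
$$f_t(\theta)=d(x_t,\mathcal A)^2.\tag{A.2}$$

Write $z=\|x_t-c_i\|\le3L_t$. There are three kinds of slot.

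- An occupied slot with $v_{ij}\le4L_t$ has value $\|x_t-a_j\|^2$.
- An occupied slot with $v_{ij}>4L_t$ has value at least $(4L_t-z)^2\ge L_t^2\ge d(x_t,\mathcal A)^2$.
- An empty slot has value $z^2+2L_t\rho_i$. This is at least $d(x_t,\mathcal A)^2$, because $d(x_t,\mathcal A)\le\min(L_t,z+\rho_i)$.

By Lemma 2.4(c), the slot of a center nearest to $x_t$ has $v_{ij}\le2L_t$, and hence $z\le3L_t$. It therefore appears in the minimum and is of the first kind. This proves (A.2).

Next we divide the coordinates of $\theta$ into groups. Project each $u_{ij}$ onto $E=\operatorname{span}\{x_t-c_i:t,i\}$, leaving $v_{ij}$ unchanged. This preserves (A.2). Let $E_0=\operatorname{span}\{c_i-c_1\}$, and let $y_t$ be the component of $x_t-c_i$ orthogonal to $E_0$. It does not depend on $i$, and $\|y_t\|\le r_t$.

Let $e_1,e_2,\dots$ be an orthonormal eigenbasis of $\sum_ty_t\otimes y_t$ on $E\ominus E_0$, with eigenvalues $\kappa_1,\kappa_2,\ldots>0$. For $m\ge1$, group $m$ consists of the coordinates $\theta^{(m)}=(\langle u_{ij},e_m\rangle)_{i,j}$. Group $0$ consists of all remaining coordinates, and we put $\kappa_0=S^2$. Then $\kappa_m\le S^2$ and $\sum_{m\ge0}\kappa_m\le2S^2$.

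Let $N=4^h$ be the least power of $4$ that is at least $4k^3$. Every group has at most $N$ coordinates, and $h$ is of order $\log(2k)$.

For any two parameter vectors $\zeta,\zeta'$ with $u$-components $u,u'$,
$$|f_t(\zeta)-f_t(\zeta')|\le KL_t\|\zeta^{(0)}-\zeta'^{(0)}\|+2\Big(\sum_{i,j}\langle y_t,u_{ij}-u'_{ij}\rangle^2\Big)^{1/2}.$$
Consequently,
$$\sum_t\big(f_t(\zeta)-f_t(\zeta')\big)^2\le K\sum_{m\ge0}\kappa_m\|\zeta^{(m)}-\zeta'^{(m)}\|^2.\tag{A.3}$$
Also, for any set $J$ of groups, each expression in the minimum defining $f_t$ is $\Lambda_t(J)$-Lipschitz in the coordinates of those groups, where
$$\Lambda_t(J)^2=K\Big(L_t^2\mathbf 1\{0\in J\}+\sum_{m\in J\setminus\{0\}}\langle y_t,e_m\rangle^2\Big),\qquad\sum_t\Lambda_t(J)^2\le K\sum_{m\in J}\kappa_m.\tag{A.4}$$

### A.3 Completion of the proof

Let $U\in\mathscr T$ be a maximizer of $\sum_tg_t\,d(x_t,\mathcal A)^2$. From now on, $\theta$, $L_t$ and $f_t$ are the random objects associated with $U$. Put $F_t=d(x_t,U)^2$ and $A_m=\mathbb E\|\theta^{(m)}\|^2$, so that $\sum_mA_m\le3R^2$. Define
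$$\lambda=\frac R{S\sqrt h},\qquad\vartheta_l=2^{-l}R,\qquad\tau_l=\frac{\vartheta_l}{\sqrt h},\qquad s_l=\frac\lambda{\tau_l^2}=\frac{4^l}{\lambda S^2},$$
and
$$Q=RS\sqrt h=R^2/\lambda=\lambda hS^2.$$

We apply Lemma A.1 and bound each contribution by $KQ$. With $F_*=(r_t^2)_t$, we have $\|F-F_*\|^2\le2R^2S^2$. So the first term in that lemma is at most $KQ$.

**Step 1: the observations.** Define the integer $q_m\ge0$ by $N^{-q_m-1}<\kappa_m/S^2\le N^{-q_m}$. Level $l$ belongs to *phase* $p=\lfloor l/h\rfloor$. At that level, we form a vector $\hat\theta_l$ using independent standard Gaussian noise, as follows.

- If $p<q_m$, group $m$ is *dormant*, and $\hat\theta_l^{(m)}=0$.
- If $p\in\{q_m,q_m+1\}$, it is *active*, and $\hat\theta_l^{(m)}=\theta^{(m)}+\tau_l\xi^{(m)}$.
- If $p\ge q_m+2$, it is *resolved*, and $\hat\theta_l^{(m)}=\theta^{(m)}+\xi^{(m)}/(s_l\sqrt{\kappa_m})$.

The set $J_p$ of active groups is constant during phase $p$, and each group is active in two phases.

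We also observe $T_l=(\bar\rho_i\mathbf 1\{\bar\rho_i\ge\vartheta_l\})_i$. Call $t$ *visible* at level $l$ if $L_t\ge2\vartheta_l$. The vector $T_l$ determines which indices are visible, and it determines $L_t$, hence $f_t$, for each of them.

Let $\tilde\xi$ be standard Gaussian on the active groups and zero elsewhere. Define
$$\Phi_{t,l}(\zeta)=2f_t(\zeta)-\mathbb E_{\tilde\xi}\,f_t(\zeta+\sqrt3\,\tau_l\tilde\xi).$$
Set $\hat F_{l,t}=\Phi_{t,l}(\hat\theta_l)$ if $t$ is visible, and $\hat F_{l,t}=0$ otherwise. Then $\hat F_l$ is a function of $(\hat\theta_l,T_l)$. Let $\hat F_l'$ be a conditionally independent copy.

**Step 2: the information.** Write $Y_l$ for the active part of $\hat\theta_l$, and $W_l$ for its resolved part together with $T_l$. The chain rule and data processing give
$$I(\hat F_l;\hat F_l')\le I(Y_l;Y_l')+2I(U;W_l).$$
Moreover, $I(U;W_l)$ is at most the entropy $\operatorname{Ent}(T_l)$ plus the sum of $I(U;\hat\theta_l^{(m)})$ over the resolved groups.

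Lemma A.2, applied within each phase, gives
$$\sum_l\frac{I(Y_l;Y_l')}{s_l}\le\frac1\lambda\sum_p\sum_{m\in J_p}A_m\le6Q.$$

To bound the entropy of $T_l$, compare its law with the following product law. Each coordinate equals $0$ with probability $1-1/(2k)$, and equals $2^a\vartheta_l$ with probability $2^{-a}/(4k)$ for $a\ge0$. This gives
$$\operatorname{Ent}(T_l)\le1+\mathbb E\sum_i\mathbf 1\{\bar\rho_i\ge\vartheta_l\}\log(4k\bar\rho_i/\vartheta_l).$$
Since $1/s_l=\vartheta_l^2/(\lambda h)$, summing the geometric series yields
$$\sum_l\frac{\operatorname{Ent}(T_l)}{s_l}\le\frac K{\lambda h}\Big(R^2+\log(4k)\,\mathbb E\sum_i\bar\rho_i^2\Big)\le KQ.$$

For a resolved group, the capacity bound for the Gaussian channel gives $I(U;\hat\theta_l^{(m)})\le\frac N2\log(1+s_l^2\kappa_mA_m)$. At the first level where group $m$ is resolved, $N<s_l\lambda\kappa_m\le N^2$. Therefore
$$\begin{aligned}\sum_{l:\,m\text{ resolved}}\frac N{s_l}\big(1+\log(1+s_l^2\kappa_mA_m)\big)&\le K\lambda\kappa_m\Big(1+\log\Big(1+\frac{N^4A_m}{\lambda^2\kappa_m}\Big)\Big)\\&\le K\big(\lambda h\kappa_m+A_m/\lambda\big).\end{aligned}\tag{A.5}$$
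The sum of these bounds over $m$ is at most $KQ$. We have shown that $\sum_lI(\hat F_l;\hat F_l')/s_l\le KQ$.

**Step 3: the squared error.** It remains to show that $\sum_ls_l\mathbb E\|F-\hat F_l\|^2\le KQ$.

An invisible index has error $F_t\le L_t^2$. Its total contribution is at most
$$\sum_{l:\,\vartheta_l>L_t/2}\frac{\lambda hL_t^4}{\vartheta_l^2}\le K\lambda hL_t^2,$$
and these bounds sum to at most $KQ$ by (A.1).

For the visible indices, let $\xi$ denote the noise on the active groups, extended by zero. We first replace $\hat\theta_l$ by $\theta+\tau_l\xi$. By Minkowski's inequality, (A.3) also holds for the functions $\Phi_{t,l}$, with a larger constant. The replacement therefore contributes at most
$$K\sum_m\Big(A_m\sum_{l:\,m\text{ dormant}}s_l\kappa_m+\sum_{l:\,m\text{ resolved}}\frac N{s_l}\Big).$$
The first inner sum is at most $1/\lambda$, by the definition of $q_m$. The second is bounded in (A.5). Hence this contribution is at most $KQ$.

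Now condition on $U$. We bound the variance and the bias of $\Phi_{t,l}(\theta+\tau_l\xi)$ as an estimate of $F_t=f_t(\theta)$.

By the Gaussian Poincaré inequality, the variance is at most $9\tau_l^2\Lambda_t(J_p)^2$. Each phase has $h$ levels, and $s_l\tau_l^2=\lambda$. By (A.4), the variances contribute at most
$$9\lambda h\sum_p\sum_t\Lambda_t(J_p)^2\le KQ.\tag{A.6}$$

The mean is $2\mathbb E_\xi f_t(\theta+\tau_l\xi)-\mathbb E_\xi f_t(\theta+2\tau_l\xi)$. Linearize each expression in the minimum defining $f_t$ at $\theta$, and let $\phi_{t,p}(\tau)$ be the expected minimum of these linearizations at $\theta+\tau\xi$. The only nonlinear terms involve $\psi_{L_t}$, whose derivative is $2$-Lipschitz. The expected maximum of $k^2$ squared standard Gaussian variables is at most $Kh$, so
$$\big|\mathbb E_\xi f_t(\theta+\tau\xi)-\phi_{t,p}(\tau)\big|\le Kh\tau^2.$$
Since $\phi_{t,p}(0)=F_t$, the absolute bias is at most
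$$\big|2\phi_{t,p}(\tau_l)-\phi_{t,p}(2\tau_l)-\phi_{t,p}(0)\big|+Kh\tau_l^2.$$

By Lemma A.3, the first term contributes at most $K\lambda h\Lambda_t(J_p)^2$ during phase $p$. These bounds sum to at most $KQ$, as in (A.6). The second term contributes at most
$$K\sum_t\sum_{l:\,t\text{ visible}}s_lh^2\tau_l^4=K\lambda h\sum_t\sum_{l:\,\vartheta_l\le L_t/2}\vartheta_l^2\le K\lambda h\sum_tL_t^2\le KQ.$$

Lemma A.1 now gives $\mathbb E\langle g,F\rangle\le KQ\le KRS\sqrt{\log(2k)}$. ∎
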